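\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\corr}{\mathrm{corr}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}

\title{The Exact Threshold for Non-Adaptive Quantum Advantage\\ in Tolerant Junta Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which parameters non-adaptive quantum queries give an exponential advantage in tolerant junta testing. The task is to decide whether a Boolean function is $\eps_1$-close to a $k$-junta or $\eps_2$-far from all of them. Tal and Yuan, extending work of Bao, Liu, Yao, Ye, and Zhang, solve it with $O(k\log k)$ non-adaptive quantum queries for constants satisfying $(1-2\eps_1)^2>1-2\eps_2$. They ask whether an efficient quantum tester exists for the remaining parameters.

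We show that for \emph{every} remaining pair of constants, the boundary included, a non-adaptive quantum tester needs $2^{\Omega(\sqrt k)}$ queries. This matches the classical tester of Nadimpalli and Patel up to polylogarithmic factors in the exponent. The same threshold governs sub-constant correlations. We also prove a nearly tight non-adaptive quantum lower bound of $2^{\Omega(\sqrt{k\log(1/\eps)})}$ for estimating the distance to $k$-juntas within $\eps$. The adaptive case of the question remains open.

Our proof shows that one round of quantum queries sees, in each subcube of a hidden partition, only two small Hamming balls. We then construct random functions that look identical on any two such balls, although their means are as differently distributed as the quantum tester above permits.
\end{abstract}

\section{Introduction}

A $k$-junta is a function $f:\{0,1\}^n\to\{\pm1\}$ whose value is determined by at most $k$ of its inputs. Since the work of Fischer, Kindler, Ron, Safra, and Samorodnitsky~\cite{FKR04}, it has been known that one can tell $k$-juntas from functions far from all $k$-juntas with a number of queries independent of $n$. At a small constant distance, the classical query complexity is $\Theta(k\log k)$~\cite{Bla09,Sag18} and the quantum query complexity is $\Theta(\sqrt k)$~\cite{ABRW16,BKT20,BGY26}.

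\paragraph{Tolerant Testing.}
A tolerant tester~\cite{PRR06} must also accept functions that are merely close to the property. A $(k,\eps_1,\eps_2)$-tolerant junta tester accepts functions within distance $\eps_1$ of some $k$-junta and rejects functions at distance at least $\eps_2$ from all of them, each with probability at least $2/3$. It is \emph{non-adaptive} if it makes all its queries in one parallel round.

Classically, tolerance is expensive. Building on~\cite{PRW22}, Chen, De, Li, Nadimpalli, and Servedio~\cite{CDL24} showed that non-adaptive testers need $2^{\Omega(\sqrt k)}$ queries at $(\eps_1,\eps_2)=(0.1,0.2)$. Nadimpalli and Patel~\cite{NP24} gave a nearly matching tester for all constants. With adaptivity, $2^{\tilde O(k^{1/3})}$ queries suffice~\cite{CPS26}, and $k^{\Omega(\log(1/(\eps_2-\eps_1)))}$ are needed~\cite{CP23}.

Quantum queries can remove the exponential cost. Bao, Liu, Yao, Ye, and Zhang~\cite{BLY26} gave a non-adaptive quantum tester with $O(k\log k)$ queries for constants with $\eps_2>4\eps_1$. Tal and Yuan~\cite{TY26} extended it to the region
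\begin{equation}\label{eq:region}
(1-2\eps_1)^2>1-2\eps_2,
\end{equation}
and used it to obtain a quasi-polynomial advantage over adaptive classical testers.

Condition~\eqref{eq:region} comes from a particular method, which estimates a Fourier weight and converts it to a distance with some loss. A better tester might avoid the loss, and the published quantum lower bounds, which are those for standard testing, do not rule this out. Tal and Yuan pose the matter as an open problem:
\begin{quote}
\emph{Can quantum testers remain efficient when condition~\eqref{eq:region} fails?}
\end{quote}

\subsection{Main Result}

We answer this question for non-adaptive testers, the class to which the testers of~\cite{BLY26,TY26} belong. Condition~\eqref{eq:region} is exactly the line between near-linear and exponential query complexity.

\begin{theorem}[Main Result]\label{thm:main}
Fix any constants $0<\eps_1<\eps_2<1/2$.
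\begin{itemize}[noitemsep]
\item If $(1-2\eps_1)^2\le 1-2\eps_2$, every {\sf non-adaptive quantum} $(k,\eps_1,\eps_2)$-tolerant junta tester makes $2^{\Omega(\sqrt k)}$ queries.
\item Whether or not this inequality holds, every {\sf non-adaptive classical} $(k,\eps_1,\eps_2)$-tolerant junta tester makes $2^{\Omega(\sqrt k)}$ queries.
\end{itemize}
\end{theorem}

The first item is the main contribution. The second is a by-product that extends~\cite{CDL24} to all constants. With the testers of~\cite{TY26,NP24}, they give the following non-adaptive query complexities for every pair of constants.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\hline
 & Quantum & Classical\\ \hline
$\eps_2>2\eps_1(1-\eps_1)$ & $O(k\log k)$ & $2^{\tilde\Theta(\sqrt k)}$\\
$\eps_2\le 2\eps_1(1-\eps_1)$ & $2^{\tilde\Theta(\sqrt k)}$ & $2^{\tilde\Theta(\sqrt k)}$\\ \hline
\end{tabular}
\end{center}
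For instance, $O(k\log k)$ parallel quantum queries distinguish distance $0.1$ from $0.181$, while distinguishing $0.1$ from $0.18$ takes $2^{\Omega(\sqrt k)}$. In the second row, the adaptive classical tester of~\cite{CPS26} is super-polynomially more efficient than every non-adaptive quantum tester. This reverses the separation that Tal and Yuan prove inside region~\eqref{eq:region}.

The results are easier to state for the correlations $\tau_i=1-2\eps_i$, where the threshold is the parabola $\tau_2=\tau_1^2$. They also hold for sub-constant parameters.
\begin{description}
\item[Tolerant Testing (Theorem~\ref{thm:lower})] Distinguishing correlation $\tau$ from $\tau^2$ requires
\[
\Omega\Big(2^{c(1-\tau)^3\sqrt{k/\log(2/\tau)}}\Big)
\]
non-adaptive quantum queries, for an absolute constant $c>0$. For $\tau=1/\poly(k)$, the problem ``$\tau$ versus $\tau^2/2$'' studied in~\cite{TY26} takes $\poly(k)$ such queries, whereas ``$\tau$ versus $\tau^2$'' takes $2^{\Omega(\sqrt{k/\log k})}$. At distance $\delta$ below the parabola, we show that $\Omega(1/\delta)$ queries are needed until this exponential bound takes over.
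\item[Distance Estimation (Theorem~\ref{thm:estimation})] Estimating the distance to $k$-juntas within $\eps$ requires $2^{\Omega(\sqrt{k\log(1/\eps)})}$ non-adaptive quantum queries. The classical estimator of~\cite{NP24} is therefore nearly optimal among quantum ones as well.
\end{description}

Our lower bounds concern one round of queries. They do not settle the question for adaptive quantum testers. Nor do they settle another question of~\cite{TY26}, whether the advantage over adaptive classical testers can be exponential.

\subsection{Proof Overview}

\paragraph{The Classical Lower Bounds.}
We start from the framework of~\cite{PRW22,CDL24,NP24}. Take $n=2k$ and hide a random set $S$ of $k$ coordinates. On each subcube obtained by fixing $S$, place an independent random function, which we call a \emph{gadget}. If $\bm m$ denotes the mean of a gadget, the correlation with the best $S$-junta is about $\E|\bm m|$. Two non-adaptive queries at distance $r$ fall in the same subcube with probability at most $2^{-r}$. A classical tester thus sees each gadget only inside one small ball. It is fooled by two gadget distributions that agree on every such ball and have different values of $\E|\bm m|$.

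\paragraph{An Unsuccessful Attempt.}
Agreement on one ball does not fool a quantum tester, because Fourier sampling estimates $\E[\bm m^2]$ without knowing $S$. The natural repair is to match all correlations between pairs of points, which equalizes $\E[\bm m^2]$. This is not enough either. A tester can Fourier sample any local function of $f$, such as $f(x)f(x\oplus e)$ for a small $e$, and so detect correlations between the local patterns at two distant places.

\paragraph{Indistinguishability.}
We show that this is all a non-adaptive tester can do. An entry of its averaged density matrix involves two query tuples, one for the row and one for the column. Outside a part of the state with tiny norm, each tuple meets each subcube in a set of small diameter. Gadgets that agree on every union of \emph{two} small balls are therefore indistinguishable. Treating a parallel round as a single large query goes back at least to~\cite{KLPY10}, and discarding a part of small norm is in the style of~\cite{BBBV97}.

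\paragraph{Our Strategy.}
Two such gadgets have the same $\E[\bm m^2]$, and $(\E|\bm m|)^2\le\E[\bm m^2]\le\E|\bm m|$. To reach $\tau$ versus $\tau^2$, both inequalities must be tight. Every ``yes'' gadget must have mean $\pm\tau$, and every ``no'' gadget must be constant or exactly balanced.

We cut most of the cube into a few \emph{cells} at mutual distance $\Omega(\sqrt k)$, and give the value $+1$ to the thin region between them. A small ball meets at most one cell. If we fill the cells exchangeably with $\pm1$, the view from two balls depends only on the first two moments of $\bm m$. We then use the two distributions
\begin{equation}\label{eq:means}
\bm m_Y=\begin{cases}+\tau&\text{with probability }\frac{1+\tau}{2},\\ -\tau&\text{with probability }\frac{1-\tau}{2},\end{cases}
\qquad
\bm m_N=\begin{cases}1&\text{with probability }\tau^2,\\ 0&\text{with probability }1-\tau^2.\end{cases}
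\end{equation}
Both have first moment $\tau^2$ and second moment $\tau^2$, yet $\E|\bm m_Y|=\tau$ and $\E|\bm m_N|=\tau^2$.

\paragraph{Reaching the Boundary.}
A constant number of monochromatic cells gives only a constant number of possible means. On the parabola there is almost no room to round $\tau$. We therefore let a few cells be partly filled, with pairwise independent amounts whose sum is prescribed modulo the cell size. A constant gadget has no such cells, so their number must itself be randomized to keep the moments matched.

\subsection{Future Directions}

An adaptive tester can break our distributions by first learning $S$ from the influences of the variables. The main question left open is therefore the following.

\begin{question}
Are there constants with $\eps_2\le2\eps_1(1-\eps_1)$ for which adaptive quantum testers need super-polynomially many queries? What about testers with two rounds?
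\end{question}

We also do not know the right dependence of the exponent on $\eps_1$ as $\eps_1\to0$, and have not tried to optimize the factor $(1-\tau)^3$.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and states the results we use. Section~\ref{sec:lower} proves the lower bound for tolerant testing, and Section~\ref{sec:estimation} proves the one for distance estimation.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$ unless written $\ln$. Random variables are in bold. We write $\overline S=[n]\setminus S$, and $d_{\mathrm{TV}}$ for total variation distance. The mean of a function $g$ on a Boolean cube is $m(g)=\E_{\bm z}[g(\bm z)]$, with $\bm z$ uniform.

\paragraph{Juntas.}
Let $\cJ_T$ be the set of Boolean functions that depend only on the coordinates in $T$, and let $\cJ_k=\bigcup_{|T|=k}\cJ_T$. For a class $\mathcal F$, put $\corr(f,\mathcal F)=\max_{g\in\mathcal F}\E_{\bm x}[f(\bm x)g(\bm x)]$. The distance from $f$ to $\mathcal F$ is $(1-\corr(f,\mathcal F))/2$. The best $T$-junta takes the majority value on each subcube, which gives the following formula.

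\begin{fact}[\cite{ITW21}]\label{fact:corr}
Let $f_{\avg,T}(x)=\E_{\bm x'}[f(\bm x')\mid \bm x'_T=x_T]$. Then $\corr(f,\cJ_T)=\E_{\bm x}|f_{\avg,T}(\bm x)|$.
\end{fact}

A \emph{$(k,\tau_1,\tau_2)$-correlation tester} accepts when $\corr(f,\cJ_k)\ge\tau_1$ and rejects when $\corr(f,\cJ_k)\le\tau_2$, each with probability at least $2/3$. This is a $(k,\eps_1,\eps_2)$-tolerant tester with $\tau_i=1-2\eps_i$.

\paragraph{Quantum Query Algorithms.}
A non-adaptive quantum algorithm with $q$ queries prepares a unit vector $\psi$ that does not depend on $f$. Its basis states are $|x^{(1)},\dots,x^{(q)};e_1,\dots,e_q;w\rangle$, where $x^{(i)}\in\{0,1\}^n$, $e_i\in\{0,1\}$, and $w$ is an arbitrary workspace. The query operator $O_f$ multiplies this basis state by $\prod_i f(x^{(i)})^{e_i}$. The algorithm accepts with probability $\langle O_f\psi,\Lambda O_f\psi\rangle$ for a fixed operator $0\preceq\Lambda\preceq I$. This covers the bit-flip oracle, internal randomness, and arbitrary entanglement among the queries. For vectors of norm at most $1$, the triangle inequality gives
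\begin{equation}\label{eq:close}
|\langle\phi,\Lambda\phi\rangle-\langle\phi',\Lambda\phi'\rangle|\le2\|\phi-\phi'\|.
\end{equation}

\paragraph{Known Testers.}
We use the next two theorems only to show that our bounds are tight.

\begin{theorem}[\cite{TY26}, building on~\cite{BLY26}]
If $\delta=\tau_1^2-\tau_2>0$, there is a non-adaptive quantum $(k,\tau_1,\tau_2)$-correlation tester with $k\log k\cdot\poly(1/\delta)$ queries.
\end{theorem}

\begin{theorem}[\cite{NP24}]
A non-adaptive classical algorithm estimates the distance to $\cJ_k$ within $\eps$ using $\poly(k,1/\eps)\cdot2^{\tilde O(\sqrt{k\log(1/\eps)})}$ queries. Here $\tilde O$ hides factors of $\log k$ and $\log\log(1/\eps)$.
\end{theorem}

\paragraph{Concentration Bounds.}
We need one upper and one lower tail estimate.

\begin{fact}[McDiarmid's inequality~\cite{McD89}]
Let $\bm X$ be a function of $N$ independent variables, and suppose changing any one of them changes $\bm X$ by at most $\beta$. Then $\Pr[\bm X\ge\E\bm X+\eta]\le\exp(-2\eta^2/(N\beta^2))$ for every $\eta>0$.
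\end{fact}

\begin{fact}[{\cite[Proposition 7.3.2]{MV08}}]\label{fact:tail}
Let $h$ be even and let $t\in[0,h/8]$ be an integer. A uniform string in $\{0,1\}^h$ has weight at least $h/2+t$ with probability at least $\frac1{15}e^{-16t^2/h}$.
\end{fact}

\section{Lower Bound for Tolerant Testing}\label{sec:lower}

The following theorem implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let $n\ge2k$ and $0<\tau_2<\tau_1<1$, and put
\[
R=c\,(1-\tau_1)^3\sqrt{\frac{k}{\log(2/\tau_2)}},\qquad \delta=\max\{0,\tau_1^2-\tau_2\}.
\]
Then every non-adaptive $(k,\tau_1,\tau_2)$-correlation tester makes
\begin{itemize}[noitemsep]
\item $\Omega(\min\{2^R,1/\delta\})$ queries if it is quantum, where $1/0=\infty$;
\item $\Omega(2^R)$ queries if it is classical.
\end{itemize}
\end{theorem}

Dummy variables do not change $\corr(f,\cJ_k)$, by Fact~\ref{fact:corr}, so we assume $n=2k$ from now on. Section~\ref{sec:hard} turns gadgets into distributions over inputs. Section~\ref{sec:indist} gives a condition on gadgets that makes these distributions indistinguishable. Section~\ref{sec:gadgets} constructs gadgets meeting it, and Section~\ref{sec:together} chooses the parameters.

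\subsection{Hard Distributions}\label{sec:hard}

\begin{definition}
Let $\cG$ be a distribution over functions $\{0,1\}^k\to\{\pm1\}$. To draw $\bm f\sim\cD(\cG)$, choose $\bm S\sim\binom{[n]}{k}$. For each $y\in\{0,1\}^{\bm S}$, independently draw $\bm g_y\sim\cG$ and a uniform sign $\bm b_y$. Set
\[
\bm f(y,z)=\bm b_y\,\bm g_y(z)\qquad\text{for }z\in\{0,1\}^{\overline{\bm S}},
\]
where $\overline{\bm S}$ is identified with $[k]$ in increasing order.
\end{definition}

Call a function \emph{$B$-resilient} if fixing fewer than $B$ of its variables never changes its mean. Every function is $1$-resilient. Throughout, let $\eta=2^{-k/3}$.

\begin{claim}\label{claim:corr}
Let $k\ge30$, let $\cG$ be supported on $B$-resilient functions, and put $\theta=\E_{\bm g\sim\cG}|m(\bm g)|$. Then $\bm f\sim\cD(\cG)$ always satisfies
\begin{equation}\label{eq:planted}
\corr(\bm f,\cJ_{\bm S})=2^{-k}\sum_y|m(\bm g_y)|,
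\end{equation}
and with probability at least $0.99$,
\[
\theta-\eta\le\corr(\bm f,\cJ_k)\le\max\{\theta,2^{-B/2}\}+\eta.
\]
\end{claim}

\begin{proof}
Fix $\bm S=S$. Equation~\eqref{eq:planted} is Fact~\ref{fact:corr}. By McDiarmid's inequality, its right side is within $\eta$ of $\theta$ except with probability $2\exp(-2^{k/3+1})$.

Now let $|T|=k$ and $j=|T\setminus S|=|S\setminus T|$. If $j<B$, resilience gives $\bm f_{\avg,S\cup T}=\bm f_{\avg,S}$. Hence
\[
\corr(\bm f,\cJ_T)\le\corr(\bm f,\cJ_{S\cup T})=\corr(\bm f,\cJ_S).
\]

If $j\ge B$, condition on all the $\bm g_y$. Each value $\bm f_{\avg,T}(x)$ is an average of $2^j$ numbers in $[-1,1]$, multiplied by independent uniform signs. Its second moment is at most $2^{-j}$, so the expectation of $\corr(\bm f,\cJ_T)$ is at most $2^{-B/2}$. Flipping one sign changes a $2^{-k}$ fraction of the values of $\bm f$, and so changes this correlation by at most $2^{1-k}$. By McDiarmid's inequality, the correlation exceeds $2^{-B/2}+\eta$ with probability at most $\exp(-2^{k/3-1})$.

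There are at most $4^k$ sets $T$. The total failure probability is at most $(4^k+2)\exp(-2^{k/3-1})\le0.01$.
\end{proof}

\subsection{Indistinguishability}\label{sec:indist}

\begin{definition}
An \emph{$r$-cluster} is a subset of a Boolean cube, possibly empty, whose pairwise Hamming distances are all less than $r$. Two distributions over functions on the cube are \emph{$(t,r)$-matched} if their restrictions to any union of $t$ many $r$-clusters are identically distributed.
\end{definition}

\begin{lemma}\label{lem:indist}
Let $\mathcal A$ be a non-adaptive algorithm with $q$ queries. Let $\Delta$ be the absolute difference between its acceptance probabilities on $\cD(\cG)$ and $\cD(\cG')$.
\begin{enumerate}[noitemsep]
\item If $\mathcal A$ is quantum and $\cG,\cG'$ are $(2,r)$-matched, then $\Delta\le3q\,2^{-r/2}$.
\item If $\mathcal A$ is classical and $\cG,\cG'$ are $(1,r)$-matched, then $\Delta\le q^2\,2^{-r}$.
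\item If $\mathcal A$ is quantum and $d_{\mathrm{TV}}(\cG,\cG')\le\zeta$, then $\Delta\le4\sqrt{q\zeta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in the classical arguments of~\cite{CDL24,TY26}, call a tuple $(x^{(1)},\dots,x^{(q)})$ \emph{good} for $S$ if any two of its points that agree on $S$ are at distance less than $r$. Two points at distance $D\ge r$ agree on $\bm S$ with probability $\binom{2k-D}{k}/\binom{2k}{k}\le2^{-r}$. So every fixed tuple satisfies
\begin{equation}\label{eq:good}
\Pr_{\bm S}[\text{the tuple is not good for }\bm S]\le\tbinom q2\,2^{-r}.
\end{equation}
A good tuple meets each subcube $\{x:x_S=y\}$ in an $r$-cluster.

\emph{Item 1.} Let $\Pi_S$ project onto the basis states whose query tuple is good for $S$. Conditioned on $\bm S=S$, consider the matrix
\[
\rho_S=\E_{\bm f}\big[(O_{\bm f}\Pi_S\psi)(O_{\bm f}\Pi_S\psi)^\dagger\big].
\]
We claim that $\rho_S$ is the same under $\cD(\cG)$ and $\cD(\cG')$. Its $(u,v)$ entry vanishes unless the basis states $u$ and $v$ both have good tuples. In that case it equals $\psi_u\overline{\psi_v}$ times the expectation of a product of values of $\bm f$ at points of the two tuples. The subcubes are independent, so this expectation factors over $y\in\{0,1\}^S$. The factor for $y$ depends only on the distribution of $\bm g_y$ on a union of two $r$-clusters, one from $u$ and one from $v$. These distributions agree by assumption, which proves the claim.

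By~\eqref{eq:close}, replacing $\psi$ with $\Pi_S\psi$ changes the acceptance probability on any $f$ by at most $2\|\psi-\Pi_S\psi\|$. Since $\psi$ does not depend on $\bm S$, inequality~\eqref{eq:good} gives $\E\|\psi-\Pi_{\bm S}\psi\|^2\le\binom q22^{-r}$. Making the replacement under both distributions and applying Cauchy--Schwarz,
\[
\Delta\le4\,\E\|\psi-\Pi_{\bm S}\psi\|\le4\sqrt{\tbinom q22^{-r}}\le3q\,2^{-r/2}.
\]

\emph{Item 2.} Fix the randomness of $\mathcal A$, and hence its tuple. If the tuple is good for $S$, the answers have the same distribution in both cases. Now apply~\eqref{eq:good}.

\emph{Item 3.} Couple $\bm f\sim\cD(\cG)$ and $\bm f'\sim\cD(\cG')$ so that they share $\bm S$ and the signs, and each pair of gadgets differs with probability at most $\zeta$. On a fixed basis state, $O_{\bm f}$ and $O_{\bm f'}$ differ with probability at most $q\zeta$. Thus $\E\|O_{\bm f}\psi-O_{\bm f'}\psi\|^2\le4q\zeta$, and~\eqref{eq:close} completes the proof.
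\end{proof}

\subsection{Matched Gadgets}\label{sec:gadgets}

We build the gadgets on an auxiliary cube $\{0,1\}^d$, starting with the cells.

\begin{claim}\label{claim:cells}
Let $N,L,r$ be positive integers with $N(L+r2^d/\sqrt d)\le2^d$. Then there are sets $C_1,\dots,C_N\subseteq\{0,1\}^d$, each of size $L$, such that points in different sets are at distance at least $r$.
\end{claim}

\begin{proof}
List the cube in order of Hamming weight. Each weight is taken by at most $W=\binom{d}{\lfloor d/2\rfloor}\le2^d/\sqrt d$ points. Put the first $L$ points in $C_1$, skip $rW$ points, put the next $L$ in $C_2$, and so on. Two points in different sets have at least $rW$ points between them in the list. They cannot both lie within $r$ consecutive weights, so their weights differ by at least $r$.
\end{proof}

Fix such cells, with $N\ge2$. For $h\in\{0,\dots,L\}^N$, let $g_h$ equal $-1$ on the first $h_i$ points of $C_i$ for each $i$, and $+1$ everywhere else.

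\begin{definition}\label{def:H}
A pair of integers $(M,a)$ is \emph{admissible} if either $(M,a)=(0,0)$, or $a\ge3$ and $aL\le M\le(N-a)L$. For an admissible pair, draw $\bm g\sim\cH(M,a)$ as follows.
\begin{enumerate}[noitemsep]
\item Choose $\bm u_1,\dots,\bm u_a\in\{0,\dots,L-1\}$ uniformly subject to $\sum_j\bm u_j\equiv M\pmod L$.
\item Let $\bm s=(M-\sum_j\bm u_j)/L$. This is an integer between $0$ and $N-a$.
\item Let $\bm h$ be a uniformly random ordering of the $N$ numbers consisting of $\bm u_1,\dots,\bm u_a$, then $\bm s$ copies of $L$, then $N-a-\bm s$ zeros. Output $\bm g=g_{\bm h}$.
\end{enumerate}
For a random admissible pair, $\cH(\bm M,\bm a)$ denotes the corresponding mixture.
\end{definition}

A function drawn from $\cH(M,a)$ takes the value $-1$ exactly $M$ times, so its mean is exactly $1-M/2^{d-1}$. In particular, $\cH(0,0)$ is the constant function $1$. The next lemma says that two clusters reveal only the first two moments of the parameters.

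\begin{lemma}\label{lem:moments}
Let $t\in\{1,2\}$. Suppose that the random admissible pairs $(\bm M,\bm a)$ and $(\bm M',\bm a')$ give the same expectation to every polynomial of degree at most $t$. Then $\cH(\bm M,\bm a)$ and $\cH(\bm M',\bm a')$ are $(t,r)$-matched.
\end{lemma}

\begin{proof}
An $r$-cluster meets at most one cell, and $g_h=1$ outside the cells. So the restriction of $g_{\bm h}$ to $t$ clusters is determined by at most $t$ fixed coordinates of $\bm h$. It suffices to prove the following for all $\phi,\phi':\{0,\dots,L\}\to\mathbb R$ and $i\ne j$. As functions of the admissible pair $(M,a)$, the expectation $\E[\phi(\bm h_i)]$ is a polynomial of degree at most $1$, and $\E[\phi(\bm h_i)\phi'(\bm h_j)]$ is a polynomial of degree at most $2$.

Write $\phi(v)=\alpha+\beta v+\tilde\phi(v)$, where $\tilde\phi(0)=\tilde\phi(L)=0$. The coordinates of $\bm h$ sum to $M$, and all those other than the $\bm u_j$ are $0$ or $L$. Therefore
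\[
\bm\Phi:=\sum_{i=1}^N\phi(\bm h_i)=\alpha N+\beta M+\sum_{j=1}^a\tilde\phi(\bm u_j).
\]
Define $\tilde\phi'$ and $\bm\Phi'$ from $\phi'$ in the same way. When $a\ge3$, the $\bm u_j$ are uniform and pairwise independent, whatever the value of $M$. With $\bm u$ uniform on $\{0,\dots,L-1\}$, we obtain
\begin{align*}
\E[\bm\Phi]&=\alpha N+\beta M+a\,\E[\tilde\phi(\bm u)],\\
\E[\bm\Phi\bm\Phi']&=\E[\bm\Phi]\,\E[\bm\Phi']+a\,\mathrm{Cov}\big(\tilde\phi(\bm u),\tilde\phi'(\bm u)\big).
\end{align*}
Both formulas also hold at $(M,a)=(0,0)$. They have degrees at most $1$ and $2$. Since $\bm h$ is exchangeable, $\E[\phi(\bm h_i)]=\E[\bm\Phi]/N$ and
\[
N(N-1)\,\E[\phi(\bm h_i)\phi'(\bm h_j)]=\E[\bm\Phi\bm\Phi']-N\,\E[(\phi\phi')(\bm h_1)].
\]
The last term has degree at most $1$, by the first formula applied to the product $\phi\phi'$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

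\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\[
K=\Big\lceil\frac{2}{1-\tau_1}\Big\rceil,\quad
B=\Big\lceil2\log\frac2{\tau_2}\Big\rceil,\quad
d=\Big\lfloor\frac kB\Big\rfloor,\quad
N=24K^2,\quad
r=\Big\lfloor\frac{\sqrt d}{8KN}\Big\rfloor.
\]
We have $3\le K\le3/(1-\tau_1)$ and $3\le B\le3\log(2/\tau_2)$. Hence $r/2\ge R-1$ for a suitable absolute constant $c$. If $r=0$, the theorem follows because every tester makes at least one query. So assume $r\ge1$. Then $d\ge(8KN)^2$, which implies
\begin{equation}\label{eq:sizes}
k\ge30,\qquad 2^d\ge8KN,\qquad \eta\le2^{-d},\qquad \eta\le2^{-B/2}\le\tau_2/2.
\end{equation}
Let $\tau$ be the least integer multiple of $2^{1-d}$ that is at least $\tau_1$. Since $1-\tau_1\ge2/K$ and $2^{1-d}\le1/K$, we have $\tau\le1-1/K$.

\paragraph{The cells.}
Let $L=\lceil(1-\frac1{4K})2^d/N\rceil$. By~\eqref{eq:sizes} and the choice of $r$,
\[
N\Big(L+\frac{r2^d}{\sqrt d}\Big)\le\Big(1-\frac1{4K}\Big)2^d+N+\frac{2^d}{8K}\le2^d.
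\]
Claim~\ref{claim:cells} therefore provides the cells, and $L\le2^d/N$. For $m\in\{1,0,\pm\tau\}$, let $M(m)=(1-m)2^{d-1}$, which is an integer.

We check that $(M(m),a)$ is admissible whenever $m\in\{0,\pm\tau\}$ and $3\le a\le6K$. In this case
\[
\frac{2^d}{2K}\le M(m)\le\Big(1-\frac1{2K}\Big)2^d
\qquad\text{and}\qquad
aL\le\frac{2^d}{4K}.
\]
So $aL\le M(m)$. Also $(N-a)L\ge(1-\frac1{4K})2^d-\frac{2^d}{4K}\ge M(m)$, as required.

\paragraph{Matching the moments.}
We define two random admissible pairs. Each has the form
\[
\bm M=M(\bm m),\qquad \bm a=3K(1-\bm m)+\bm\xi,\qquad\text{with }\E[\bm\xi\mid\bm m]=0.
\]
\begin{itemize}
\item \emph{Yes.} Draw $\bm m$ as $\bm m_Y$ in~\eqref{eq:means}. The number $3K(1-\bm m)$ lies in $[3,6K-3]$. Let $\bm a$ be its unbiased random rounding to a neighboring integer. Put $v=\E[\bm\xi^2]$, so that $v\le1/4$.
\item \emph{No.} Draw $\bm m$ as $\bm m_N$ in~\eqref{eq:means}. If $\bm m=1$, let $\bm\xi=0$, so that $(\bm M,\bm a)=(0,0)$. If $\bm m=0$, let $\bm\xi$ be a uniform element of $\{\pm K\}$ with probability $v/((1-\tau^2)K^2)$, and $0$ otherwise. This is a valid probability because $1-\tau^2\ge1/K$. In this case $\bm a\in\{2K,3K,4K\}$.
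\end{itemize}
In both cases,
\[
\E[\bm m]=\E[\bm m^2]=\tau^2,\qquad \E[\bm\xi]=\E[\bm m\bm\xi]=0,\qquad \E[\bm\xi^2]=v.
\]
The pair $(\bm M,\bm a)$ is the same affine function of $(\bm m,\bm\xi)$ in both cases. By Lemma~\ref{lem:moments}, the resulting mixtures $\cH_Y$ and $\cH_N$ are $(2,r)$-matched.

To leave room for sampling error, let $\cH_N'$ be defined like $\cH_N$, except that $\bm m=1$ has probability $p=\min\{\tau^2,\tau_2-\eta\}$. The distribution conditioned on $\bm m=0$ is unchanged. Since $\tau^2-\tau_1^2\le4\cdot2^{-d}$,
\[
d_{\mathrm{TV}}(\cH_N,\cH_N')\le\tau^2-p\le\delta+5\cdot2^{-d}.
\]

\paragraph{Making the gadgets resilient.}
Let $\pi:\{0,1\}^k\to\{0,1\}^d$ output the parities of $d$ disjoint blocks of $B$ variables. Composing with $\pi$ turns $\cH_Y,\cH_N,\cH_N'$ into distributions $\cG_Y,\cG_N,\cG_N'$ over functions on $\{0,1\}^k$. Fixing fewer than $B$ variables leaves the output of $\pi$ uniform. So the composed functions keep their means and are $B$-resilient. The map $\pi$ does not increase distances, so it sends $r$-clusters to $r$-clusters. Hence $\cG_Y$ and $\cG_N$ are $(2,r)$-matched.

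\paragraph{Quantum testers.}
Every gadget in $\cG_Y$ has mean $\pm\tau$. By~\eqref{eq:planted}, every function drawn from $\cD(\cG_Y)$ has correlation at least $\tau\ge\tau_1$ with a $k$-junta. By Claim~\ref{claim:corr} and~\eqref{eq:sizes}, a function drawn from $\cD(\cG_N')$ satisfies
\[
\corr(\bm f,\cJ_k)\le\max\{p,2^{-B/2}\}+\eta\le\tau_2
\]
with probability at least $0.99$. The acceptance probabilities of a tester on these two distributions thus differ by at least $0.3$. If it makes $q$ queries, items 1 and 3 of Lemma~\ref{lem:indist} give
\[
0.3\le3q\,2^{-r/2}+4\sqrt{q(\delta+5\cdot2^{-d})}.
\]
As $r\le d$, it follows that $q=\Omega(\min\{2^{r/2},1/\delta\})$.

\paragraph{Classical testers.}
Use the same cells and the same map $\pi$, with $\bm a=3$ always. Let $\bm m$ be uniform on $\{\pm\tau\}$ in the ``yes'' case, and let $\bm m=0$ in the ``no'' case. The first moments agree, so the gadgets are $(1,r)$-matched by Lemma~\ref{lem:moments}. As before, the ``yes'' functions have correlation at least $\tau_1$. With probability at least $0.99$, the ``no'' functions have correlation at most $2^{-B/2}+\eta\le\tau_2$. Item 2 of Lemma~\ref{lem:indist} gives $0.3\le q^22^{-r}$.
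\end{proof}

\section{Lower Bound for Distance Estimation}\label{sec:estimation}

When the required accuracy is higher, the cells can be smaller and farther apart. Nadimpalli and Patel~\cite{NP24} obtain this dependence on the accuracy against classical algorithms. We obtain it against quantum ones by giving four cells signs with a prescribed product, a constraint also used by Chen and Patel~\cite{CP23}.

\begin{theorem}\label{thm:estimation}
Let $n\ge2k$ and $2^{-k/3}\le\eps\le2^{-25}$. Suppose a non-adaptive quantum algorithm estimates the distance from $f$ to $\cJ_k$ within $\eps$, with probability at least $2/3$ for every $f$. Then it makes $\Omega(2^{c'\sqrt{k\log(1/\eps)}})$ queries, for an absolute constant $c'>0$.
\end{theorem}

\begin{proof}
The hypothesis implies $k\ge75$ and $\eta\le\eps$. Let
\[
h=2\lfloor k/4\rfloor,\qquad t=\Big\lfloor\tfrac18\sqrt{h\ln(1/\eps)}\Big\rfloor.
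\]
Then $1\le t\le h/8$. Choose two disjoint blocks of $h$ coordinates in $[k]$. Call a block \emph{high} in $z\in\{0,1\}^k$ if its weight is at least $h/2+t$, and \emph{low} if its weight is at most $h/2-t$. Let $C_1,\dots,C_4$ be the four sets on which each block has a specified state, high or low. They are at mutual distance at least $2t$ and have a common measure $w$. By Fact~\ref{fact:tail} and $\eps\le2^{-25}$,
\[
w\ge\frac{e^{-32t^2/h}}{225}\ge\frac{\sqrt\eps}{225}>24\eps.
\]

Define two gadget distributions. In both, the gadget is the constant $1$ with probability $3/4$. Otherwise it equals a sign $\bm s_i$ on each $C_i$, and equals $(-1)^{z_1}$ outside the cells. The signs are uniform subject to
\[
\bm s_1\bm s_2\bm s_3\bm s_4=\begin{cases}-1&\text{in }\cG_Y,\\+1&\text{in }\cG_N.\end{cases}
\]
Any two of the signs are independent and uniform, and a $2t$-cluster meets at most one cell. So $\cG_Y$ and $\cG_N$ are $(2,2t)$-matched.

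The region outside the cells is closed under flipping all bits, so $(-1)^{z_1}$ sums to zero on it. A non-constant gadget therefore has mean $w\sum_i\bm s_i$. The expectation of $|\sum_i\bm s_i|$ is $2$ in $\cG_Y$ and $1$ in $\cG_N$. Hence
\[
\E_{\bm g\sim\cG_Y}|m(\bm g)|=\frac34+\frac w2,\qquad
\E_{\bm g\sim\cG_N}|m(\bm g)|=\frac34+\frac w4.
\]
Both values exceed $2^{-1/2}$. By Claim~\ref{claim:corr} with $B=1$, in each case $\corr(\bm f,\cJ_k)$ is within $\eta\le\eps$ of the corresponding value with probability at least $0.99$.

The algorithm estimates this correlation within $2\eps$, and $w/4>6\eps$. Comparing its estimate with $\frac34+\frac{3w}8$ thus identifies the distribution with probability at least $0.99\cdot\frac23>0.65$ in each case. Item 1 of Lemma~\ref{lem:indist} now gives $0.3\le3q\,2^{-t}$, so $q\ge2^t/10$.
\end{proof}

\end{document}
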